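\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,cite}

\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\BB}{\mathsf{B}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}{Question}

\allowdisplaybreaks

\begin{document}

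\title{Truncated Toeplitz models and exactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Hilbert space operator is a norm limit of unitary copies of matrix-valued truncated Toeplitz operators if and only if it generates an exact $C^*$-algebra. If the operator is complex symmetric, then the approximants can be chosen complex symmetric too. Unbounded symbols, direct integrals of bounded multiplicity, and compact perturbations produce nothing further. Consequently, in infinite dimensions the complex symmetric operators with such a model form a nowhere dense set. There is a complex symmetric nilpotent of order three without one, and there is a complex symmetric operator which is not even similar to an operator with one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\h$ is a separable, infinite-dimensional complex Hilbert space and $\KK$ is the ideal of compact operators in $B(\h)$. An operator $T$ is \emph{complex symmetric}, or more precisely \emph{$C$-symmetric}, if $T=CT^*C$ for a conjugation $C$, that is, a conjugate-linear isometric involution. Scalar truncated Toeplitz operators have this property \cite{GP,Sarason}. A series of problems \cite{CGRW,GPR}, \cite[Sect.~9]{GR} asks whether they, or their matrix-valued versions, can model complex symmetric operators in the way that multiplication operators model normal ones.

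There is a good deal of favorable evidence. Normal operators and operators of rank one are unitarily equivalent to truncated Toeplitz operators, and every matrix is similar to one \cite{CGRW}. Certain tensor products are handled in \cite{STZ}, and Garcia, Lutz, and Timotin \cite{GLT} obtained such a model for each nilpotent of order two. On the other hand, O'Loughlin \cite{OL} recently showed that for $n\geq10$ some symmetric $n\times n$ matrices are not unitarily equivalent to direct sums of scalar truncated Toeplitz operators. His proof counts parameters. It does not address infinite dimensions or matrix-valued symbols, which trivially account for all finite matrices.

We solve the model problem for operators of finite multiplicity, up to arbitrarily small errors. Our main result, Theorem~\ref{th:main}, states that \emph{$T$ is a norm limit of operators unitarily equivalent to matrix-valued truncated Toeplitz operators if and only if $C^*(T)$ is exact} (see Section~\ref{se:prelim} for definitions). The approximation respects complex symmetry. The same operators arise, up to unitary equivalence, as the elements of the $C^*$-algebra generated by the scalar analytic truncated Toeplitz operators on one fixed model space.

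Operators which generate type~I algebras satisfy the condition, and so do all essentially normal operators. A generic complex symmetric operator does not. In Section~\ref{se:model} we also show that the theorem of \cite{GLT} fails for nilpotents of order three, even approximately, and that the similarity theorem of \cite{CGRW} fails for complex symmetric operators in infinite dimensions.

Necessity is the harder half, because it has to hold for operators without bounded symbols, and uniformly over all model spaces. It is proved in Sections~\ref{se:para} and~\ref{se:comm}, where we show that the operators having finite rank commutator with a unitary of finite multiplicity generate an exact algebra. For continuous scalar symbols on one model space, the algebra was described in \cite{GRW}. Sufficiency is proved in Section~\ref{se:tree}. The closest precedent for the form of our theorem is Brown's solution of Herrero's approximation problem \cite{Brown}, in which exactness is likewise the only obstruction. Some remaining problems are collected in Section~\ref{se:open}.

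\section{Truncated Toeplitz operators and exactness}\label{se:prelim}

Let $\Theta$ be an $n\times n$ inner function on the unit disk and let $\K_\Theta=H^2(\C^n)\ominus\Theta H^2(\C^n)$. A bounded operator $A$ on $\K_\Theta$ is a \emph{truncated Toeplitz operator of multiplicity $n$}, with \emph{symbol} $\Phi\in L^2(M_n)$, if
\[
\langle Af,g\rangle=\int\langle\Phi f,g\rangle\,dm
\]
for all bounded $f,g\in\K_\Theta$ \cite{Sarason,KT}. Such functions are dense in $\K_\Theta$. Even for $n=1$, the operator need not have a bounded symbol \cite{BCFMT}. It is \emph{analytic} if it has a symbol in $H^\infty$. When $\Theta$ is diagonal, $C_\Theta f=\Theta\overline{zf}$ is a conjugation on $\K_\Theta$, and $C_\Theta A^*C_\Theta$ is the truncated Toeplitz operator with symbol $\Theta\Phi^t\Theta^*$.

The following is a form of Sarason's shift invariance.

\begin{Lemma}\label{le:rank}
Let $U$ be multiplication by $z$ on $L^2(\C^n)$. If $A$ is a truncated Toeplitz operator of multiplicity $n$, extended by zero to $L^2(\C^n)$, then $\rank[A,U]\leq4n$.
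\end{Lemma}

\begin{proof}
The projection onto $\K_\Theta$ is $P=P_+-\Theta P_+\Theta^*$, so $\rank[P,U]\leq2n$. The subspace $\{f\in\K_\Theta:zf\in\K_\Theta\}$ is closed and of finite codimension in $\K_\Theta$. Its bounded elements are therefore dense in it, and $\langle Azf,zg\rangle=\langle Af,g\rangle$ holds there. It follows that the form of $U^*AU-A$ vanishes on $\ker[P,U]$, which has codimension at most $2n$.
\end{proof}

We turn to exactness, for which our reference is \cite{BO}. Let $\J$ be a closed ideal in a $C^*$-algebra $\B$ and let $\E$ be any Hilbert space. For $X$ in the algebraic tensor product $B(\E)\odot\B$, write $\norm{X}_+$ and $\norm{X}_-$ for the norms of its images in
\[
(B(\E)\otimes\B)/(B(\E)\otimes\J)\qquad\text{and}\qquad B(\E)\otimes(\B/\J),
\]
respectively, where $\otimes$ is the minimal tensor product. These are $C^*$-seminorms and $\norm{X}_-\leq\norm{X}_+\leq\norm{X}$. Neither increases when a complete contraction is applied to the first factor. The seminorm $\norm{\cdot}_-$ of a direct sum is the supremum over the summands, and the same is true of $\norm{\cdot}_+$ for \emph{finite} direct sums.

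A $C^*$-algebra $\A\subseteq B(\E)$ is \emph{exact} if the two seminorms agree on $\A\odot\B$ for all $\B$ and $\J$. Both seminorms of a fixed polynomial in $T,T^*$ depend continuously on $T$. Hence \emph{the set of $T$ for which $C^*(T)$ is exact is norm closed}, as is noted in \cite{BrownFS}. We shall use the following facts, the deepest of which are due to Kirchberg.

\begin{enumerate}
\item[(E1)] Exactness passes to subalgebras, quotients, matrix algebras, inductive limits, and split extensions \cite[Ch.~9, 10]{BO}. A product of matrix algebras of bounded size is exact. If $\A\subseteq B(\h)$ is exact, then so is $\A+\KK$, since it is a quotient of the split extension $\{a\oplus(a+k):a\in\A,\ k\in\KK\}$.
\item[(E2)] A separable unital exact algebra $\A$ embeds unitally in the Cuntz algebra $\mathcal O_2$ \cite{KP}. If moreover $\KK\subseteq\A\subseteq B(\h)$, then $\A\to\A/\KK$ has a unital completely positive section, by local reflexivity and the Effros--Haagerup lifting theorem \cite[Ch.~9, App.~C]{BO}.
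\end{enumerate}

\section{Paraproducts on trees}\label{se:para}

A \emph{forest} $\F$ is a disjoint union of any number of finite rooted trees. We write $x\leq y$ if $x$ lies on the path from a root to $y$, and $\hat y$ for the parent of $y$. Fix $q\geq1$ and put $\E=\ell^2(\F;\C^q)$. Let $P_x$ be the projection onto the space $\E_x$ of functions supported on the subtree $\{y\geq x\}$, and let $\D$ be the algebra of multiplications by bounded $M_q$-valued functions. Formulas containing operators not known to be bounded are to be read on each tree separately.

\begin{Definition}
A \emph{flow} is a contraction $A$ on $\ell^2(\F)$ of the form $(As)(y)=a(y)s(\hat y)$ with $a\geq0$, the value at a root being zero. Put $R=(I-A)^{-1}$. A \emph{paraproduct of type $A$} is an operator $\Pi=cRb$ on $\E$, where
\[
(bf)(y)=b(y)f(\hat y),\qquad (cs)(x)=c(x)s(x)
\]
for row vectors $b(y)$ and column vectors $c(x)$ such that
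\[
AA^*+bb^*\leq I,\qquad [c]:=\sup_x\norm{cR\delta_x}<\infty .
\]
It is \emph{normalized} if $[c]\leq1$.
\end{Definition}

A flow defines a random walk, which moves from $\hat y$ to $y$ with probability $a(y)^2$ and is killed with the remaining probability. The walk started at $x$ visits $y$ with probability $(R\delta_x)(y)^2$. Multiplying a normalized paraproduct on either side by a contraction in $\D$ gives another of the same type. Part (a) below is the dyadic Carleson embedding theorem.

\begin{Lemma}\label{le:product}
\emph{(a)} Every paraproduct satisfies $\norm{cRb}\leq2[c]$.

\emph{(b)} If $\Pi_1,\Pi_2$ are normalized, then $\Pi_1^*\Pi_2=\phi+2\Pi_3+2\Pi_4^*$, where $\phi$ is a contraction in $\D$ and $\Pi_3,\Pi_4$ are normalized paraproducts of the same types as $\Pi_2,\Pi_1$, respectively.
\end{Lemma}

\begin{proof}
Given $\Pi_i=c_iR_ib_i$, let $\Gamma$ be multiplication by $\langle c_2R_2\delta_x,c_1R_1\delta_x\rangle$. Then $\norm{\Gamma}\leq[c_1][c_2]$ and $\Gamma-A_1^*\Gamma A_2=c_1^*c_2$, so that
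\begin{equation}\label{eq:stein}
R_1^*c_1^*c_2R_2=\Gamma+\Gamma A_2R_2+R_1^*A_1^*\Gamma .
\end{equation}

For (a), let $\gamma(x)=\norm{c(x)}$ and $Z=\gamma R\gamma$. By \eqref{eq:stein}, the entries of $Z^*Z$ lie between $0$ and those of $[c]^2(Z+Z^*)$. Thus $\norm{Z}\leq2[c]^2$. Since $Rbb^*R^*\leq R(I-AA^*)R^*=R+R^*-I$, we get $\norm{cRb}^2=\norm{\gamma Rb}^2\leq2\norm{Z}\leq4[c]^2$.

For (b), multiply \eqref{eq:stein} by $b_1^*$ on the left and $b_2$ on the right. The first term becomes a contraction in $\D$, and the second becomes $c_3R_2b_2$ with $c_3=b_1^*\Gamma A_2$. By \eqref{eq:stein}, the vector $c_3R_2\delta_x$ equals $P_x\Pi_1^*c_2R_2\delta_x$, because the other two terms are supported on $\{y<x\}$. Hence $[c_3]\leq2$. The third term is treated symmetrically.
\end{proof}

The next theorem is the main technical step. We estimate the $k$th power of an operator with a loss which is only linear in $k$, and then take $k$th roots. The bisection in Step~4 is of Rademacher--Menshov type. Logarithmic losses of this kind occur for matrix paraproducts \cite{Katz}, and the principle that a subexponential loss suffices has an analogue in coarse geometry \cite{Ozawa}.

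\begin{Theorem}\label{th:para}
For any flows $A_1,\ldots,A_N$ on a forest, the $C^*$-algebra generated by $\D$ and all paraproducts of these types is exact.
\end{Theorem}

\begin{proof}
We use induction on $N$, for all forests at once. The case $N=0$ is part of (E1).

Let $X$ be a finite sum of terms $w\otimes\beta$, where $\beta\in\B$ and $w$ is a word in contractions from $\D$, normalized paraproducts, and their adjoints. Let $X_x$ be obtained by compressing each letter to $\E_x$. We shall prove that
\begin{equation}\label{eq:goal}
\norm{X}_+\leq\rho:=\sup_x\norm{X_x}_- .
\end{equation}
This suffices. Indeed, apply \eqref{eq:goal} to the disjoint union of all the subtrees $\{y\geq x\}$. Since a subtree of a subtree is again a subtree, we obtain $\norm{\bigoplus_xX_x}_+\leq\rho=\norm{\bigoplus_xX_x}_-$. The direct sums of the compressed generators therefore generate an exact algebra, and our algebra is a quotient of it.

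Replacing $X$ by $X^*X$, we may assume that $X=X^*$. Fix $k\geq1$ and $0<\epsilon<\frac12$. The constants implicit in $O(\cdot)$ will depend only on $X$ and $N$.

\smallskip
\emph{Step 1: a normal form.} By Lemma~\ref{le:product}(b), a word with $m$ letters that are paraproducts or their adjoints is a sum of at most $5^m$ terms $L'\phi L''^*$. Here $\phi\in\D$ is a contraction, and $L',L''$ are possibly empty products of at most $m$ normalized paraproducts. Consequently
\[
X^k=LDL^*,\qquad L=[L_1\ \cdots\ L_d],\qquad D\in M_d(\D)\odot\B,
\]
where each $L_\alpha$ is a product of $O(k)$ normalized paraproducts and $d,\norm{L},\norm{D}\leq e^{O(k)}$. Expand each $L_\alpha^*L_\beta$ in the same way. Let $\mathcal P$ be the list of all paraproducts occurring in $L$ or in these expansions. Its length $K$ is at most $e^{O(k)}$.

Since $\E_x$ is invariant under $\D$ and under all paraproducts, each identity used in these expansions remains true when the letters are compressed to $\E_x$. In particular $X_x^k=LDP_xL^*$. For $E\subseteq\F$, put
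\[
Y(E)=LD1_EL^*.
\]
If $E$ contains the descendants of all its points, then it is a disjoint union of subtrees and $\norm{Y(E)}_-\leq\rho^k$. If $E$ is the difference of two nested sets of this kind, then
\begin{equation}\label{eq:slice}
\norm{Y(E)}_-\leq2\rho^k .
\end{equation}

\smallskip
\emph{Step 2: cells.} Let $w_j(x)=\sum\norm{c(x)}^2$, the sum being over the paraproducts $cR_jb$ of type $A_j$ in $\mathcal P$. The expected sum of $w_j$ along the $j$th walk, started anywhere, is at most $K$.

We partition $\F$ into numbered \emph{cells}. Each root is the top of a cell numbered $0$. A cell with top $x$ and number $n$ has \emph{type} $j\equiv n\pmod N$ and consists of those $y\geq x$ for which
\[
\sum_{x<z\leq y}w_j(z)\leq\epsilon^2 .
\]
The minimal descendants of $x$ outside this cell are the tops of cells numbered $n+1$. Let $\nu(y)$ be the number of the cell containing $y$.

A path along which $\nu$ increases by $M$ crosses at least $(M-1)/N-1$ cells of each type $j$, and it collects $w_j$-weight more than $\epsilon^2$ from each of them. By Markov's inequality, there is $M=O(K\epsilon^{-4})$ such that each of the $N$ walks, started anywhere, increases $\nu$ by $M$ with probability at most $\epsilon^2$.

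\smallskip
\emph{Step 3: reduction to slabs.} Let $S_p=\{pM\leq\nu<(p+1)M\}$. Take $\Pi=cRb$ in $\mathcal P$ and $f$ supported on $S_p$, and put $s=Rbf$. Let $\tau_l$ be the set of minimal vertices of $\{\nu\geq(p+l)M\}$. A walk meets $\tau_1$ at most once, so $\sum_{\tau_1}|s|^2\leq4\norm{f}^2$ by Lemma~\ref{le:product}(a). On the subtree of $x\in\tau_l$, where $l\geq1$, we have $s=s(x)R\delta_x$. Hence
\[
\norm{1_{S_{p+l}}\Pi f}^2\leq\sum_{\tau_l}|s|^2\leq4\epsilon^{2(l-1)}\norm{f}^2 .
\]
Thus $\Pi$ lies within $4\epsilon$ of $\sum_p1_{S_p\cup S_{p+1}}\Pi1_{S_p}$. Making this replacement in every factor, we obtain a row $L'$ with $\norm{L-L'}\leq e^{O(k)}\epsilon$. Its entries never decrease $\nu$, and they increase it by less than $M'$, where $M'=O(kM)$ may be taken to be a power of two.

For integers $0\leq a<b\leq M'$, form the external direct sum
\[
Z[a,b)=\bigoplus_{p\geq0}Y\big(\{pM'+a\leq\nu<pM'+b\}\big).
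\]
Now $L'DL'^*$ is the sum over $p$ of the terms $L'D1_{\{pM'\leq\nu<(p+1)M'\}}L'^*$. Those with $p$ even live on mutually orthogonal subspaces, and so do those with $p$ odd. Therefore
\begin{equation}\label{eq:slab}
\norm{X^k}_+\leq2\norm{Z[0,M')}_++e^{O(k)}\epsilon .
\end{equation}

\smallskip
\emph{Step 4: bisection.} For a paraproduct, the range of $P_x\Pi(I-P_x)$ lies in $\C\,cR\delta_x$. The span $N_x\subseteq\E_x$ of the ranges of the operators $P_xL_\alpha(I-P_x)$ thus has dimension $O(kd)$. Given $a<m<b$, let $Q$ be the projection whose $p$th summand has range $\bigoplus_x(\E_x\ominus N_x)$, where $x$ runs over the minimal vertices of $\{\nu\geq pM'+m\}$. Then $QZ[a,m)=Z[a,m)Q=0$, and
\[
Z[a,b)=\big(Z[a,m)+QZ[m,b)Q\big)+\big(Z[m,b)-QZ[m,b)Q\big).
\]
The first bracket is an orthogonal sum. The second is a finite sum of elementary tensors whose first factors are block diagonal with respect to the spaces $\E_x$, with blocks of bounded rank. These factors lie in a product of matrix algebras of bounded size. So the two seminorms agree on the second bracket, and by \eqref{eq:slice} they are at most $4\rho^k$. This gives
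\[
\norm{Z[a,b)}_+\leq\max\{\norm{Z[a,m)}_+,\norm{Z[m,b)}_+\}+4\rho^k,
\]
and repeated bisection yields
\begin{equation}\label{eq:bisect}
\norm{Z[0,M')}_+\leq\max_a\norm{Z[a,a+1)}_++4\rho^k\log_2M' .
\end{equation}

\smallskip
\emph{Step 5: single cells.} Distinct cells with the same number have disjoint subtrees. The maximum in \eqref{eq:bisect} is therefore at most $\max_j\norm{Y_j}_+$, where $Y_j=\bigoplus_EY(E)$ and $E$ runs over all cells of type $j$. These cells form a forest $\F'$. Put $V=\bigoplus_EL1_E$ and $G=V^*V$, and let $D'$ be the restriction of $D$ to $\F'$. Then $Y_j=VD'V^*$. By the polar decomposition of $V$, this has the same seminorms as $G^{1/2}D'G^{1/2}$.

Let $E$ have top $x$. The entries of $G$ on $E$ are $1_EL_\alpha^*L_\beta1_E$. We compute them from the expansions of Step~1, compressed to $\E_x$. The functions in $\E_x$ which vanish on $E$ form an invariant subspace, so each term becomes the corresponding word in the compressions $1_E\Pi1_E$ with $\Pi\in\mathcal P$. These compressions are normalized paraproducts on $\F'$ for the restricted flows.

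If $\Pi$ has type $A_j$, then we may set $c=0$ at the tops of the cells without changing its compression. The definition of a cell then gives $[c]\leq\epsilon$, so the compression has norm at most $2\epsilon$. Discard all terms containing such a factor, and take the positive part of the real part of what remains. We obtain $G'\geq0$ with $\norm{G-G'}\leq e^{O(k)}\epsilon$, whose entries lie in the algebra of the other $N-1$ flows on $\F'$. By the inductive hypothesis, the two seminorms agree on $G'^{1/2}D'G'^{1/2}$. Since $\norm{G^{1/2}-G'^{1/2}}\leq\norm{G-G'}^{1/2}$, it follows from \eqref{eq:slice} that
\begin{equation}\label{eq:cell}
\norm{Y_j}_+\leq\norm{Y_j}_-+e^{O(k)}\sqrt\epsilon\leq2\rho^k+e^{O(k)}\sqrt\epsilon .
\end{equation}

Combining \eqref{eq:slab}, \eqref{eq:bisect}, and \eqref{eq:cell}, we find that
\[
\norm{X}_+^k\leq O\big(k+\log(1/\epsilon)\big)\rho^k+e^{O(k)}\sqrt\epsilon .
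\]
Take $\epsilon=e^{-k^2}$, extract $k$th roots, and let $k\to\infty$ to obtain \eqref{eq:goal}.
\end{proof}

We also need matrix weights. A \emph{flow of rank $r$} is a contraction $A$ on $\ell^2(\F;\C^r)$ given by $(As)(y)=a(y)s(\hat y)$ with $a(y)\in M_r$. Its paraproducts $cRb$ are defined as before, with matrices $b(y),c(x)$ and with $[c]=\sup\{\norm{cR(v\delta_x)}:x\in\F,\ \norm{v}=1\}$. Their boundedness is a form of the embedding theorem of Culiuc and Treil \cite{CT}. We require an algebraic refinement.

\begin{Lemma}\label{le:matrix}
For each flow $A$ of rank $r$, there are scalar flows $A_1,\ldots,A_r$ such that every paraproduct of type $A$ is a polynomial in paraproducts of types $A_1,\ldots,A_r$.
\end{Lemma}

\begin{proof}
Change the orthonormal basis of $\C^r$ at each vertex, working away from the roots, so that every $a(y)$ is upper triangular with nonnegative diagonal. Write $A=(A_{ij})$, $A_j=A_{jj}$, and $R_j=(I-A_j)^{-1}$. The multiplication operator $\gamma_j=(I-A_j^*A_j)^{1/2}$ satisfies $\norm{\gamma_jR_j\delta_x}=1$. For $i<j$, contractivity of $A$ gives
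\[
\norm{A_is+A_{ij}t}^2\leq\norm{s}^2+\norm{\gamma_jt}^2 .
\]
Thus $A_{ij}=b_{ij}\gamma_j$, where $b_{ij}$ is a weighted shift with $A_iA_i^*+b_{ij}b_{ij}^*\leq I$. The rows $b_j$ of $b$ likewise satisfy $A_jA_j^*+b_jb_j^*\leq I$. If $c_i$ is the $i$th column of $c$, then for $i<j$ we have
\begin{equation}\label{eq:chain}
c_iR_{ij}=\sum_{i<i_1<\cdots<i_p=j}(c_iR_ib_{ii_1})(\gamma_{i_1}R_{i_1}b_{i_1i_2})\cdots(\gamma_{j}R_{j}).
\end{equation}
Identify $\ell^2(\F)$ with the first coordinate of $\E$. The middle factors in \eqref{eq:chain} are then normalized paraproducts. Since
\[
c_jR_j\delta_x=cR(e_j\delta_x)-\sum_{i<j}c_iR_{ij}\delta_x,
\]
induction on $j$ and Lemma~\ref{le:product}(a) show that $\sup_x\norm{c_jR_j\delta_x}<\infty$. Now $cRb=\sum_{i\leq j}c_iR_{ij}b_j$ has the required form by \eqref{eq:chain}.
\end{proof}

\section{Finite rank commutators}\label{se:comm}

Let $\F$ be a forest in which no root is a leaf and each vertex has at most five children. Attach a Hilbert space $B_\ell$ to each leaf, and put $\LL=\bigoplus_\ell B_\ell$ and $\LL_x=\bigoplus_{\ell\geq x}B_\ell$. Suppose that for the other vertices we are given subspaces
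\[
B_x\subseteq B_x^+:=\bigoplus_{\hat y=x}B_y\subseteq\LL_x,
\]
and that $\dim B_x\leq r$ for every vertex. For a leaf, set $B_\ell^+=B_\ell$. We call $S=\sum_xF_x$ \emph{adapted} if each $F_x$ is selfadjoint with range in $B_x^+$, and if, with $S_x=\sum_{y\geq x}F_y$, we have
\begin{equation}\label{eq:testing}
\sup_x\norm{F_x}<\infty,\qquad\sup_x\norm{S_x|_{B_x}}<\infty .
\end{equation}

\begin{Lemma}\label{le:adapted}
The adapted operators are bounded and generate an exact $C^*$-algebra.
\end{Lemma}

\begin{proof}
Replace $B_x$ by $\{0\}$ at the roots and put $W_x=B_x^+\ominus B_x$. Then $\LL=\bigoplus_xW_x$, which we regard as a subspace of $\ell^2(\F;\C^{5r})$. Pad each $B_x$ to $\C^r$ in the same way.

The space $W_y$ is orthogonal to $B_z^+$ unless $z\geq y$. For $f\in W_y$ and $x\leq y$ we therefore have $Sf=S_xf=S_yf\in\LL_y$. So $P_{W_y}SP_{W_x}=0$ when $x$ and $y$ are incomparable, and $P_{W_y}SP_{W_x}=P_{W_y}SP_{B_y}P_{W_x}$ when $x<y$. Hence
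\[
S=\sum_xP_{W_x}SP_{W_x}+\Pi+\Pi^*,\qquad\Pi=\sum_yP_{W_y}SP_{B_y}.
\]
The first sum lies in $\D$ by \eqref{eq:testing}, since $S_x=F_x+\sum_{\hat y=x}S_y$.

Let $a(y)$ and $b(y)$ be the restrictions of $P_{B_y}$ to $B_{\hat y}$ and $W_{\hat y}$, and let $c(y)=P_{W_y}S|_{B_y}$. Then $[A\ \ b]$ is a contraction and $(Rbf)(y)=P_{B_y}f$, so $\Pi=cRb$. For $v\in B_x$ we have $cR(v\delta_x)=\sum_{y\geq x}P_{W_y}S_xv$, whence $[c]<\infty$. The flow $A$ does not depend on $S$, and so Lemma~\ref{le:matrix} and Theorem~\ref{th:para} apply.
\end{proof}

We now dilate an operator having finite rank commutator with a unitary to an adapted operator. The construction is a discrete, operator-theoretic version of the representation of the Hilbert transform as a martingale transform along Brownian motion \cite{GV}.

\begin{Theorem}\label{th:comm}
Let $(U^\iota)$ be a family of unitary operators of uniformly bounded spectral multiplicity. The bounded direct sums $\bigoplus_\iota T^\iota$ with $\sup_\iota\rank[T^\iota,U^\iota]<\infty$ form a $*$-algebra whose norm closure is exact.
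\end{Theorem}

\begin{proof}
The set is clearly a $*$-algebra, so it is enough to consider finitely many selfadjoint contractions $T_1,\ldots,T_m$ in it. For some $r$ and every $\iota$, there is a subspace of dimension at most $r$ which is $*$-cyclic for $U^\iota$ and contains the ranges of all the $T_i^\iota-U^\iota T_i^\iota U^{\iota*}$. Fix $\iota$ and $i$, and write $H,U,T,G$ for the space, the two operators, and this subspace. All implied constants below are absolute unless indicated.

Let $n$ be large and put $h=n^{-4/9}$, so that $nh^2\to\infty$ while $nh^3\to0$ and $n^2h^5\to0$. Consider the tree of words of length at most $n$ in the fifth roots of unity. Starting from $U$ and $G$ at the root, define for a child $y=x\zeta$
\[
U_y=(U_x-h\bar\zeta)(I-h\zeta U_x)^{-1},\quad k_y=\sqrt{1-h^2}\,(I-h\zeta U_x)^{-1},\quad G_y=k_yG_x .
\]
Each $U_y$ is unitary. The selfadjoint operators $\Delta_x=T-U_xTU_x^*$ have norm at most $2$, and direct computation gives
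\begin{gather}
\Delta_y=k_y\Delta_xk_y^*,\qquad Tk_y-k_yT=k_y\Delta_x\sum_{j\geq1}(h\zeta U_x)^j,\label{eq:mobius}\\
k_y^*k_y=\sum_{j\in\mathbb Z}h^{|j|}\zeta^jU_x^j .\label{eq:poisson}
\end{gather}
In particular, the range of $\Delta_x$ lies in $G_x$.

Define $v_x:H\to H^5$ by $v_xf=5^{-1/2}(k_{x\zeta}f)_\zeta$. Let $m_x$ be the selfadjoint operator on $H^5$ with entries
\[
(m_x)_{\zeta\eta}=\tfrac15(\zeta\bar\eta+\zeta^2\bar\eta^2)\,k_{x\zeta}\Delta_xk_{x\eta}^* .
\]
Its range lies in $\bigoplus_\zeta G_{x\zeta}$ and its norm is $O(1)$. Averaging \eqref{eq:poisson} over the fifth roots of unity, we find that $v_x^*v_x=I+O(h^5)$ and
\[
(m_xv_xf)_\zeta=5^{-1/2}k_{x\zeta}\Delta_x\big(h\zeta U_x+h^2\zeta^2U_x^2+O(h^3)\big)f .
\]
Comparison with \eqref{eq:mobius} gives
\begin{equation}\label{eq:step}
(T\oplus\cdots\oplus T-m_x)v_x=v_xT+O(h^3).
\end{equation}

Next we define $V_x:H\to\bigoplus_{\ell\geq x}H$ and operators $\widetilde S_x$ on the latter space. At a leaf, $V_\ell=I$ and $\widetilde S_\ell=T$. At any other vertex, with direct sums taken over the children $y$ of $x$,
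\[
V_x=\Big(\bigoplus V_y\Big)v_x,\qquad F_x=-\Big(\bigoplus V_y\Big)m_x\Big(\bigoplus V_y\Big)^*,\qquad\widetilde S_x=\bigoplus\widetilde S_y+F_x .
\]
Then $V_x^*V_x=I+O(nh^5)$. By \eqref{eq:step}, the errors $e_x=\norm{\widetilde S_xV_x-V_xT}$ satisfy
\[
e_x\leq(1+O(h^5))\max_ye_y+O(h^3+nh^5).
\]
Therefore
\begin{equation}\label{eq:intertwine}
\sup_x\norm{\widetilde S_xV_x-V_xT}=O(nh^3+n^2h^5)\to0 .
\end{equation}

Put $B_x=V_xG_x$. Then $B_\ell=G_\ell$, $B_x\subseteq B_x^+$, and $F_x$ has range in $B_x^+$. Drop the subscript at the root. Let $P$ be the projection onto $\LL=\bigoplus_\ell G_\ell$ and let $S=P\widetilde S|_{\LL}$. If $F_\ell$ denotes the compression of $T$ to $G_\ell$, then $S=\sum_xF_x$, and \eqref{eq:intertwine} shows that \eqref{eq:testing} holds with absolute bounds for all large $n$.

We claim that $(I-P)Vf\to0$ as $n\to\infty$, for every $f\in H$. We have $(Vf)_\ell=5^{-n/2}\kappa_\ell(U)f$ and $G_\ell=\kappa_\ell(U)G$, where $\kappa_\ell(U)$ is the product of the $k_y$ along the path to $\ell$. By the chain rule, $|\kappa_\ell|^2$ is the modulus of the derivative of a disk automorphism. Thus, for some $z_\ell$ in the open disk,
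\[
|\kappa_\ell(\xi)|^2=\frac{1-|z_\ell|^2}{|\xi-z_\ell|^2},\qquad|\xi|=1 .
\]
It suffices to consider $f=\psi(U)g$, where $g\in G$ and $\psi$ is a polynomial in $\xi$ and $\bar\xi$. Since $\psi(z_\ell)\kappa_\ell(U)g\in G_\ell$ and $\psi$ is Lipschitz on the closed disk,
\[
\norm{(I-P)Vf}^2\leq c_\psi\norm{g}^2\,5^{-n}\sum_\ell(1-|z_\ell|^2)\leq2c_\psi\norm{g}^2\,5^{-n}\sum_\ell|\kappa_\ell(1)| .
\]
Uniformly for $|\xi|=1$, the average of $\sqrt{1-h^2}/|1-h\zeta\xi|$ over the five values of $\zeta$ is $1-h^2/4+O(h^3)$. So $5^{-n}\sum_\ell|\kappa_\ell(1)|\leq(1-h^2/5)^n\to0$, which proves the claim.

Since $P\widetilde S(I-P)=P(\bigoplus_\ell T)(I-P)$ is a contraction, the claim and \eqref{eq:intertwine} imply that
\begin{equation}\label{eq:limit}
\norm{PVf}\to\norm{f},\qquad\norm{SPVf-PVTf}\to0 .
\end{equation}

Finally, restore the indices and take the disjoint union of the trees over all $\iota$ and all large $n$. The spaces $B_x$ do not depend on $i$, and the operators $S_i=\bigoplus_{\iota,n}S^\iota_{i,n}$ are adapted. By Lemma~\ref{le:adapted} they are bounded and generate an exact algebra. By \eqref{eq:limit}, we have $\norm{p(T_1,\ldots,T_m)}\leq\norm{p(S_1,\ldots,S_m)}$ for every noncommutative polynomial $p$. Thus $C^*(T_1,\ldots,T_m)$ is a quotient of an exact algebra.
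\end{proof}

\section{Band operators on the binary tree}\label{se:tree}

Let $\BB$ be the tree of finite words in $0$ and $1$, in which $v$ is adjacent to $v0$ and $v1$, and let $d$ be its metric. A bounded operator on $\ell^2(\BB)$ is a \emph{band operator} if, for some $p$, its $(v,w)$ entry vanishes whenever $d(v,w)>p$. The norm closure $\R$ of the band operators is a $C^*$-algebra containing the compact operators. Let $J$ denote entrywise conjugation on $\ell^2(\BB)$.

We need Voiculescu's theorem \cite{Voiculescu} in the following form. If $\pi$ and $\sigma$ are unital representations of a separable $C^*$-algebra on separable spaces and $\sigma$ annihilates $\pi^{-1}(\KK)$, then there is a unitary $W$ such that $W^*(\pi(a)\oplus\sigma(a))W-\pi(a)$ is compact for all $a$. The real version is due to Kasparov \cite{Kasparov}. It says that if the algebra has a conjugate-linear involutive $*$-automorphism, implemented by conjugations in both representations, then $W$ can be chosen to intertwine the conjugations.

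\begin{Lemma}\label{le:band}
If $T\in B(\h)$ and $C^*(T)$ is exact, then $WTW^*\in\R$ for some unitary $W:\h\to\ell^2(\BB)$. If $T$ is $C$-symmetric, then we can arrange that $WC=JW$.
\end{Lemma}

\begin{proof}
Let $\A=(C^*(T,I)+\KK)/\KK$, which is exact by (E1), and let $t\in\A$ be the image of $T$. Put $s_1\delta_v=\delta_{v1}$. Put $s_0\delta_v=\delta_v$ if $v$ is on the ray $\{0^j:j\geq0\}$, and $s_0\delta_v=\delta_{v0}$ otherwise. These band operators are isometries with complementary ranges, so they generate a copy of $\mathcal O_2$. By (E2), there is a faithful unital representation $\sigma:\A\to\R$ whose range contains no nonzero compact operator.

Also by (E2), there is a unital completely positive lifting $\psi:\A\to B(\h)$. Let $\pi$ be the direct sum of $\sigma$ and the minimal Stinespring dilation of $\psi$, and let $Q$ be the projection onto $\h$. Since $\psi$ is multiplicative modulo $\KK$, the operator $Q$ commutes with $\pi(\A)$ modulo compact operators. By Voiculescu's theorem, we may identify the space of $\pi$ with $\ell^2(\BB)$ in such a way that $T_0=\pi(t)$ belongs to $\R$.

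We now use an Eilenberg swindle. Let $S$ be the unilateral shift on $\ell^2(\mathbb N_0)$, and set
\[
T_1=T_0\otimes I+QT_0Q^\perp\otimes(S-I)+Q^\perp T_0Q\otimes(S^*-I).
\]
The subspaces $\h\otimes e_0$ and $(\h\otimes e_{n+1})\oplus(\h^\perp\otimes e_n)$, for $n\geq0$, reduce $T_1$. They show that $T_1$ is unitarily equivalent to $\psi(t)\oplus T_0\oplus T_0\oplus\cdots$. By Voiculescu's theorem again, $T$ is unitarily equivalent to a compact perturbation of $T_1$.

To place $T_1$ in $\R$, let $\beta(v)=1v$ for $v$ off the ray, let $\beta(0^j)=10^{j-1}$ for $j\geq1$, and let $\beta$ fix the root. Then $(v,n)\mapsto0^n\beta(v)$ is a bijection from $\BB\times\mathbb N_0$ onto $\BB$. It carries $X\otimes I$ into $\R$ for $X\in\R$, and it carries $K\otimes S$ and $K\otimes S^*$ into $\R$ for compact $K$. Hence it carries $T_1$ into $\R$.

If $T$ is $C$-symmetric, then $X\mapsto CXC$ induces a conjugate-linear automorphism $a\mapsto\bar a$ of $\A$. Replace $\psi(a)$ by $\frac12(\psi(a)+C\psi(\bar a)C)$. Its Stinespring space then has the conjugation induced by $a\otimes f\mapsto\bar a\otimes Cf$, which implements the automorphism and commutes with $Q$. Replace $\sigma(a)$ by $\sigma(a)\oplus J\sigma(\bar a)J$, transported to $\ell^2(\BB)$ by the unitary
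\[
(f,g)\mapsto2^{-1/2}\big(s_0(f+g)+is_1(f-g)\big).
\]
The new $\sigma$ takes values in $\R$ and satisfies $J\sigma(a)J=\sigma(\bar a)$. With the real version of Voiculescu's theorem, every identification above preserves the conjugations.
\end{proof}

To pass from $\R$ to model spaces, we place the tree in the upper half-plane. The standard unitary between the $L^2$ spaces of the circle and the line preserves model spaces and truncated Toeplitz operators with bounded symbols. Up to a unimodular constant, it turns $C_\Theta$ into $f\mapsto\Theta\bar f$.

Fix a small $\delta\in(0,\frac1{10})$. Starting with $[0,1]$ at the root, let $I_{v0}$ and $I_{v1}$ be the subintervals of length $\delta^2|I_v|$ at the two ends of $I_v$. Let $E_v$ be the middle third of $I_v$. The intervals $E_v$ are pairwise disjoint. Let $\lambda_v$ be the point at height $|I_v|$ above the center of $I_v$, and let $k_v$ be the normalized Cauchy kernel at $\lambda_v$, so that $|k_v(t)|^2=|I_v|/(\pi|t-\lambda_v|^2)$.

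If $a$ is the last common ancestor of $v$ and $w$, then $|\lambda_v-\overline{\lambda_w}|$ and $|t-\lambda_v|$, for $t\in E_w$, are comparable to $|I_a|$. With absolute constants, it follows that
\begin{equation}\label{eq:kernels}
|\langle k_v,k_w\rangle|\asymp\delta^{d(v,w)},\qquad|E_w|^{1/2}|k_v(t)|\asymp\delta^{d(v,w)}\quad(t\in E_w).
\end{equation}
There are at most $3\cdot2^{j-1}$ vertices at distance $j\geq1$ from a given one. Also $\sum_v|I_v|<\infty$, so there is a Blaschke product $u$ with simple zeros $\lambda_v$. By an \emph{$l$-coloring} we mean a partition of $\BB$ into finitely many classes, in each of which distinct vertices are at distance at least $l$. Such colorings exist for every $l$, since the degree is bounded.

\begin{Lemma}\label{le:approx}
Every $X\in\R$ is a norm limit of operators unitarily equivalent to truncated Toeplitz operators with bounded symbols on spaces $\K_\Theta$, where $\Theta$ is a finite diagonal matrix of Blaschke products. If $X$ is $J$-symmetric, these can be chosen $C_\Theta$-symmetric.
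\end{Lemma}

\begin{proof}
We may assume that $X_{vw}=0$ for $d(v,w)>p$. In the symmetric case, we also average the band approximant with its transpose. Take an $l$-coloring $\chi:\BB\to\{1,\ldots,n\}$. Let $\Theta=\operatorname{diag}(u_1,\ldots,u_n)$, where $u_j$ is the factor of $u$ whose zeros have color $j$. Define $Z\delta_v=k_ve_{\chi(v)}$. By \eqref{eq:kernels} and the Schur test, $\norm{Z^*Z-I}\to0$ as $l\to\infty$. For large $l$, the operator $W=Z(Z^*Z)^{-1/2}$ is thus a unitary from $\ell^2(\BB)$ onto $\K_\Theta$. Set
\[
\Phi=\sum_{d(x,y)\leq p}X_{xy}\,\frac{1_{E_x}}{|E_x|\,\overline{k_x}\,k_y}\,e_{\chi(x)}e_{\chi(y)}^* .
\]
By \eqref{eq:kernels}, this symbol is bounded independently of $l$.

The $(v,w)$ entry of $Z^*M_\Phi Z$ is a sum over those pairs $(x,y)$ for which $\chi(x)=\chi(v)$ and $\chi(y)=\chi(w)$. The pair $(v,w)$, if present, contributes exactly $X_{vw}$. Any other pair satisfies $d(v,x)+d(x,w)\geq l-p$ and contributes at most a constant, independent of $l$, times $\delta^{d(v,x)+d(x,w)}$. The Schur test now gives $Z^*M_\Phi Z\to X$. Hence $W^*AW\to X$, where $A$ is the truncated Toeplitz operator with symbol $\Phi$.

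For the last assertion, note that $u_j\overline{k_v}$, for $v$ of color $j$, is a multiple of $u_j(z)/(z-\lambda_v)$ and so vanishes at the other zeros of $u_j$. Therefore $Z^*C_\Theta Z=DJ$ with $D$ diagonal. Multiplying the $k_v$ by unimodular constants at the outset, we may assume that $D\geq0$. Since $W^*C_\Theta W$ is antiunitary and $\norm{W-Z}\to0$, it follows that $D\to I$ and $W^*C_\Theta W\to J$ in norm. If $X$ is $J$-symmetric, we may then replace $A$ by $\frac12(A+C_\Theta A^*C_\Theta)$.
\end{proof}

\begin{Lemma}\label{le:algebra}
If $\delta$ is small enough, then the $C^*$-algebra $\mathcal C_u$ generated by the analytic truncated Toeplitz operators on $\K_u$ contains $W\R W^*$ for some unitary $W:\ell^2(\BB)\to\K_u$.
\end{Lemma}

\begin{proof}
Put $Z\delta_v=k_v$. By \eqref{eq:kernels}, we have $G=Z^*Z=I+N$ with $N\in\R$ and $\norm{N}=O(\delta)$. So $Z$ is an isomorphism onto $\K_u$. For $\phi\in\ell^\infty(\BB)$, the operator $Z\phi Z^{-1}$ commutes with the adjoint of the compressed shift. By Sarason's theorem \cite{Sarason67}, it is the adjoint of an analytic truncated Toeplitz operator. Hence the closed algebra $\mathcal M=Z^{-1}\mathcal C_uZ$ contains $\ell^\infty(\BB)$ and $G^{-1}\ell^\infty(\BB)G$.

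Take $\phi(v)=\pm1$ according to the parity of the length of $v$. Then
\[
X=G^{-1}\phi G=\phi+\phi N-N\phi+O(\delta^2)
\]
lies in $\mathcal M\cap\R$. For small $\delta$, its entries at adjacent pairs of vertices are bounded away from zero, by \eqref{eq:kernels}.

Let $\theta$ be an injection, defined on a subset of $\BB$, which moves each point to a neighbor. Let $\Omega_j$ be the parts into which an $l$-coloring divides its domain. The map $Y\mapsto\sum_j1_{\theta(\Omega_j)}Y1_{\Omega_j}$ is contractive. On a given band operator, for large $l$, it retains exactly the entries on the graph of $\theta$. Applying it to $X$ and letting $l\to\infty$, we see that $\mathcal M$ contains the partial isometry induced by $\theta$. These partial isometries and $\ell^\infty(\BB)$ generate $\R$ as a closed algebra. Thus $\mathcal C_u\supseteq Z\R Z^{-1}=W\R W^*$, where $W=ZG^{-1/2}$.
\end{proof}

\section{The model theorem}\label{se:model}

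Fix a Blaschke product $u$ as in Lemma~\ref{le:algebra}. All the ingredients of our main result are now in place.

\begin{Theorem}\label{th:main}
For $T\in B(\h)$, the following are equivalent:
\begin{enumerate}\addtolength{\itemsep}{0.35\baselineskip}
\item $C^*(T)$ is exact.
\item $T$ is a norm limit of operators unitarily equivalent to truncated Toeplitz operators of finite multiplicity with bounded symbols.
\item $T$ is unitarily equivalent to an element of the $C^*$-algebra generated by the scalar analytic truncated Toeplitz operators on $\K_u$.
\item $T$ is a norm limit of operators $A+K$, where $K$ is compact and $A$ is unitarily equivalent to a direct summand of a direct sum, or direct integral, of truncated Toeplitz operators of bounded multiplicity. The bound may depend on $A$, and the symbols may be unbounded.
\end{enumerate}
In $(2)$, the inner functions $\Theta$ can be taken to be diagonal matrices of Blaschke products. If $T$ is complex symmetric, the truncated Toeplitz operators can in addition be taken $C_\Theta$-symmetric.
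\end{Theorem}

\begin{proof}
Lemmas~\ref{le:band}, \ref{le:approx}, and~\ref{le:algebra} show that (1) implies (2) and (3), together with the final assertions. It is trivial that (2) implies (4), and (3) implies (1) by Lemma~\ref{le:rank} and Theorem~\ref{th:comm}.

The same two results show that a bounded direct sum of truncated Toeplitz operators of bounded multiplicity, over any index set, generates an exact algebra. The algebra of a direct integral is a quotient of the algebra of the direct sum of its fibers, once a null set has been discarded. Passing to a direct summand is a further quotient. By (E1), each $C^*(A+K)$ in (4) is therefore exact. Since this property is norm closed, (4) implies (1).
\end{proof}

The full group algebra $C^*(\mathbb F_2)$ is not exact \cite{BO}. Represent it faithfully on $\h$ and write its generators as $e^{ig_1},e^{ig_2}$, with $g_1,g_2$ bounded and selfadjoint. In a suitable orthonormal basis, the operators $h_j=g_j\oplus\overline{g_j}$ both have real symmetric matrices. The algebra $C^*(h_1,h_2)$ is not exact, since it maps onto $C^*(g_1,g_2)$.

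\begin{Example}
The operator
\[
T=\begin{bmatrix}0&I&h_1+ih_2\\0&0&I\\0&0&0\end{bmatrix}
\]
is nilpotent of order three, and it is symmetric with respect to the conjugation $(f_1,f_2,f_3)\mapsto(\bar f_3,\bar f_2,\bar f_1)$. Since $T^2T^{*2}TT^{*2}=(h_1+ih_2)\oplus0\oplus0$, the algebra $C^*(T)$ is not exact. So $T$ lies at a positive distance from all the operators $A+K$ in (4), of all multiplicities at once. In contrast, every nilpotent of order two is unitarily equivalent to a scalar analytic truncated Toeplitz operator \cite{GLT}.
\end{Example}

This behavior is typical.

\begin{Corollary}
Let $C$ be a conjugation on $\h$. The $C$-symmetric operators which satisfy the conditions of Theorem~\ref{th:main} form a closed, nowhere dense subset of the space of all $C$-symmetric operators.
\end{Corollary}

\begin{proof}
We already know that the set is closed. Let $T=T_1+iT_2$, where $T_1,T_2$ are selfadjoint and commute with $C$, and let $\epsilon>0$. After a small perturbation, $T_1$ has finite spectrum. Inside one of its eigenspaces, choose an infinite-dimensional $C$-invariant subspace $\LL$ on which the compression of $T_2$ is within $\epsilon$ of a real scalar $\beta$. Split $\LL$ into two infinite-dimensional $C$-invariant subspaces. Perturb $T_1$ slightly so that these become the eigenspaces of two new eigenvalues, and change the compression of $T_2$ to $\LL$ into
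\[
\beta I+\epsilon\begin{bmatrix}h_1&I\\I&h_2\end{bmatrix}.
\]
The resulting operator $T'$ is $C$-symmetric and as close to $T$ as we please. The algebra $C^*(T',I)$ contains a copy of $C^*(h_1,h_2)$, so it is not exact.
\end{proof}

Replacing unitary equivalence by similarity does not rescue the model.

\begin{Corollary}
There is a complex symmetric operator which is not similar to any operator satisfying the conditions of Theorem~\ref{th:main}.
\end{Corollary}

\begin{proof}
For $n\geq3$, let $w_1,\ldots,w_n$ be the unitary generators of $C^*(\mathbb F_n)$, faithfully represented on $\h$. By a theorem of Pisier \cite{Pisier}, the exactness constant of their span is at least $n/(2\sqrt{n-1})$. Hence there are $\B$, $\J$, and $X=\sum w_i\otimes\beta_i$ such that
\begin{equation}\label{eq:pisier}
\norm{X}_+>\tfrac12\sqrt n\,\norm{X}_- .
\end{equation}
By universality, replacing each $w_i$ by $w_i\oplus w_i^t$ changes neither seminorm.

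For $M>0$, define operators on $\h\oplus\h^n\oplus\h$ by
\[
E_i(f_0,f_1,\ldots,f_n,f_\infty)=(Mg,\,e_i\otimes g,\,0),\qquad g=f_i+Mw_if_\infty .
\]
Then $E_iE_j=\delta_{ij}E_i$. As $M\to\infty$, the operator $M^{-2}E_i$ tends to the block matrix whose only nonzero entry is $w_i$, in the upper right corner. For large $M$, inequality \eqref{eq:pisier} therefore holds with $E_{n,i}=E_i\oplus E_i^t$ in place of $w_i$.

Choose distinct nonzero numbers $d_{n,i}$, so small that $T_n=\sum_id_{n,i}E_{n,i}$ tends to zero in norm. Each $T_n$ is the direct sum of an operator and its transpose, so $T=\bigoplus_nT_n$ is complex symmetric. Every $E_{n,i}$ is a Riesz idempotent of $T$. If $STS^{-1}$ generated an exact algebra, then its unitization would contain all the $SE_{n,i}S^{-1}$. Now \eqref{eq:pisier} would force $\frac12\sqrt n\leq\norm{S}^2\norm{S^{-1}}^2$ for every $n$, which is absurd.
\end{proof}

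\section{Open questions}\label{se:open}

The multiplicity in Theorem~\ref{th:main}(2) is allowed to grow as the error decreases. For a fixed multiplicity, we have shown only that exactness is necessary.

\begin{Question}
Which operators are norm limits of operators unitarily equivalent to scalar truncated Toeplitz operators?
\end{Question}

The proof of Lemma~\ref{le:approx} uses a different Blaschke product in each coordinate.

\begin{Question}
If $T$ is complex symmetric and $C^*(T)$ is exact, can the approximants be chosen to be symmetric block matrices of scalar truncated Toeplitz operators on a common model space?
\end{Question}

\end{document}
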